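# Nonequilibrium triple points of amorphous solids formed from a single liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a liquid with no thermodynamic transition can coexist in trajectory space with two distinct amorphous solids. Limmer and Chandler inferred such a triple point from simulations of 216 water molecules. Here it is established in the thermodynamic limit for a class of short-ranged, reversible and ergodic lattice models of facilitated dynamics. The result holds in every dimension, at every excitation concentration and for any number of competing local structures, provided unfacilitated motion is rare enough. A convex-hull rule selects the structures that form glasses, a lever rule locates the triple points, and no glass–glass line ends in a critical point. These lines can be moved at will without changing any equilibrium property of the liquid. As a special case, the glass transitions of the softened East and Fredrickson–Andersen models are proved to be first order.

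---

Water forms a low-density and a high-density glass, LDA and HDA, which interconvert abruptly under pressure [1]. Limmer and Chandler [2] prepared both in simulations of the mW model by biasing trajectories with a field $s$ conjugate to mobility and a field $\lambda$ conjugate to density. They found that the LDA–HDA line meets the liquid at a triple point, and argued that polyamorphism needs no second liquid. Evidence for two liquids has since grown, in other water models [3] and in experiment [4], while interpretations based on glassy arrest continue to be advanced [5]. Small simulations cannot decide whether the scenario of Ref. [2] survives in a macroscopic system.

Existing theory covers parts of the question. Models with hard kinetic constraints have an active–inactive transition, pinned at $s=0$ by their permanently blocked states [6, 7]. Softened constraints move the transition to $s>0$, according to mean-field theory, one-dimensional mappings and simulation [8, 9], and have recently been studied on a quantum processor [10]. These models have only one glass. Richer diagrams arise in activity-biased Ising models with static interactions [11]. We know of no proof of a liquid–glass–glass triple point in finite dimensions. This paper gives one and determines the surrounding phase diagram. The theorems concern lattice models and are not claims about the mW potential. Proofs are in the Supporting Information (*SI*).

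## Phenomenology of competing packings

Take a periodic lattice of $N=L^d$ sites, $d\ge1$. Site $x$ is in a state $\omega_x\in\{0,1,\dots,m\}$. State 0 is an excitation. States $\alpha=1,\dots,m$ are immobile packings, and for $m=2$ they stand for the local structures of LDA and HDA. State $i$ has density $\rho_i$, with $\rho_1<\dots<\rho_m$.

At equilibrium the sites are independent, with probabilities $\pi_i>0$. The excitation concentration is $c=\pi_0$, and the mean density is $\bar\rho=\sum_i\pi_i\rho_i$. The liquid is thus an ideal mixture and has exactly one equilibrium phase.

Site $x$ is redrawn from $\pi$ at rate $r_x+\epsilon r'_x$. The functions $r_x\ge0$ and $r'_x>0$ are translation invariant, have finite range and do not depend on $\omega_x$, so detailed balance holds. We assume two things about the facilitated rate $r_x$, with $e_i$ denoting the lattice unit vectors.

1. It vanishes when all other sites within range have the same packing.
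2. It is at least 1 if, for some $i$, site $x-e_i$ is excited, or sites $x-e_i$ and $x-2e_i$ have two different packings.

In words, excitations and mismatches facilitate motion. Facilitation from other directions is allowed but not required. For $m=1$ the class includes the East and one-spin-facilitated Fredrickson–Andersen models [12]. The softness $\epsilon>0$ permits unfacilitated motion. It removes all blocked states and bounds the relaxation time by $1/(\epsilon\min r'_x)$ for every $N$.

Two kinds of rate control the phase diagram:

$$
\bar k=\langle r_x\rangle\Big(1-\sum_i\pi_i^2\Big),\qquad u_\alpha=(1-\pi_\alpha)\,r'_x\big|_{\omega\equiv\alpha}.
\tag{1}
$$

Here $\bar k$ is the facilitated activity per site of the equilibrium liquid, and $\epsilon u_\alpha$ is the escape rate per site from pure packing $\alpha$.

Below, $C$ denotes constants that depend only on $d$, $m$, the range, and upper bounds on the rates and on $|\rho_i|$. Constants in $O(\cdot)$ may depend on the other model parameters, uniformly on compact sets of admissible values, but never on $\epsilon$ or on system size.

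## Free energies in the $s$-ensemble

For a trajectory of duration $t$, let $K$ count the changes of state, let $\hat\rho$ be the space-time average of $\rho_{\omega_x}$, and put $\Omega=Nt$. As in Ref. [2], equilibrium trajectories are reweighted with two fields:

$$
Z=\big\langle e^{-sK+\lambda\Omega\hat\rho}\big\rangle,\qquad f=-\lim_{N,t\to\infty}\Omega^{-1}\ln Z .
\tag{2}
$$

The activity is $\partial_sf$ and the density is $-\partial_\lambda f$. We also use $Z_{\rm per}$, the corresponding sum over closed trajectories, with all starting configurations given unit weight.

**Theorem 1.** *There is an $\eta\ge\exp[-C\ln^2(2/c)]$ with the following property. For $\mu=(\epsilon,s,\lambda)$ in the cube $|\mu|<\eta$, with $\epsilon\geq0$, one has $f=\min(f_0,\dots,f_m)$. The $f_a$ are $C^2$ functions with second derivatives bounded by $C/\eta^2$, and*

$$
f_0=\bar ks-\bar\rho\lambda+O(|\mu|^2),\qquad f_\alpha=\epsilon u_\alpha-\rho_\alpha\lambda+O(|\mu|^2).
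\tag{3}
$$

*Along a sequence of sizes with $t\propto L\to\infty$, and uniformly in $\mu$,*

$$
Z_{\rm per}=[1+o(1)]\sum_{a}e^{-\Omega f_a}.
\tag{4}
$$

We call the system liquid where $f_0$ is lowest, and glass $\alpha$ where $f_\alpha$ is lowest.

Trial states of the kind used in Ref. [6] give the linear terms of Eq. 3 as upper bounds on $f$. Such bounds cannot distinguish a transition from a sharp crossover. The content of the theorem is that the branches really cross.

The usual Pirogov–Sinai theory for operators [13] perturbs about classical configurations, whereas this liquid fluctuates and relaxes arbitrarily slowly as $c\to0$. Our proof uses the logarithmic barriers of facilitated dynamics. A region of size $\ell$ can be relaxed at a rate that falls only as a power of $\ell$, while its chance of looking like a glass falls exponentially. On a large enough scale the liquid therefore acts as one more well-separated phase.

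## Coexistence lines and triple points

**Theorem 2.** *Suppose no three of the points $(\rho_\alpha,u_\alpha)$ are collinear. There are $s_0,\lambda_0,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the phase diagram in the half-strip $s>-s_0$, $|\lambda|<\lambda_0$ is as follows.*

*(a) The liquid occupies $s<s_{\rm g}(\lambda)$, a region that contains $s=\lambda=0$, where*

$$
\bar k\,s_{\rm g}(\lambda)=\min_\alpha\,[\epsilon u_\alpha+\lambda(\bar\rho-\rho_\alpha)]+O(\epsilon^2+\lambda^2).
\tag{5}
$$

*At $s_{\rm g}$ the activity drops discontinuously from $\bar k+O(\epsilon+|\lambda|)$ to $O(\epsilon+|\lambda|)$.*

*(b) Glass $\alpha$ appears if and only if $(\rho_\alpha,u_\alpha)$ is a vertex of the lower convex hull of these points.*

*(c) Two glasses $\alpha<\beta$ coexist if and only if they are consecutive vertices. They do so on a single line, across which the density jumps by $\rho_\beta-\rho_\alpha+O(\epsilon)$. Uniformly along that line,*

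$$
\lambda^*=\epsilon\,\frac{u_\beta-u_\alpha}{\rho_\beta-\rho_\alpha}+O(\epsilon^2).
\tag{6}
$$

*(d) The line extends to $s=\infty$. Its only end is a triple point with the liquid, at*

$$
s^*=\frac{\epsilon}{\bar k}\,\frac{(\rho_\beta-\bar\rho)\,u_\alpha+(\bar\rho-\rho_\alpha)\,u_\beta}{\rho_\beta-\rho_\alpha}+O(\epsilon^2).
\tag{7}
$$

For $m=2$ the collinearity condition is empty, and every model in the class has the liquid–LDA–HDA topology reported in Ref. [2]. The triple point has $s^*>0$ whenever the liquid density lies between those of the two glasses. This holds even for $d=1$, where short-ranged interactions cannot produce an equilibrium transition.

Limmer and Chandler asked how a variety of glassy structures translates into distinct phases. Part (b) answers this for the present class. A packing of intermediate density forms its own phase exactly when it escapes more slowly than every macroscopic mixture of other packings with the same mean density.

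**Finite-size scaling.** Shift the fields from a coexistence point in the cube of Theorem 1 by $\kappa/\Omega$. By Eq. 4, $Z_{\rm per}$ changes by a factor that tends to the average of $e^{-\kappa\cdot\nabla f_a}$ over the coexisting phases. This factor is the generating function of $(K/\Omega,\hat\rho)$. For closed trajectories, the order parameters therefore converge, with all moments, to an equal mixture of the pure-phase values. Each phase has weight $1/3$ at a triple point. Across a liquid–glass line with activity jump $\Delta k$, the susceptibility $\chi={\rm Var}(K)/\Omega$ obeys

$$
\frac{\chi(s_{\rm g}+\kappa/\Omega)}{\Omega}\longrightarrow\frac{(\Delta k)^2}{4\cosh^2(\kappa\,\Delta k/2)} .
\tag{8}
$$

This is the peak of height $\propto Nt$ and width $\propto1/Nt$ seen numerically in Refs. [2, 9].

**The softened East model.** Take $m=1$, $\lambda=0$ and $c\le1/2$, so that $\bar k\ge c^2$. The derivative bound in Theorem 1 gives $\partial_s(f_0-f_1)\ge\bar k/2$ for $|\mu|\le\bar k\eta^2/C$. The branches cross in this range if $\epsilon\le\bar k^2\eta^2/C$, with a larger $C$. A first-order transition therefore exists, in any dimension, whenever

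$$
0<\epsilon\le\exp[-C\ln^2(2/c)].
\tag{9}
$$

For the East chain, Elmatad and Jack predicted by scaling that the transition survives up to $\epsilon\approx\exp[-\ln^2c/(2\ln2)]$ [9]. Equation 9 proves the existence half of that prediction, up to the constant in the exponent. As a check, their chain has $\bar k=2c^2(1-c)$ and $u_1=c$. Equation 5 then gives $s_{\rm g}\simeq\epsilon/[2c(1-c)]$, in agreement with their exact self-duality condition.

**The pressure–temperature plane.** Let $m=2$ and $\lambda=0$, and let the model depend continuously on $(p,T)$ in a compact region. Fix $s>0$ and take $\epsilon$ small, so that the system is a glass throughout. Then $f_2-f_1=\epsilon(u_2-u_1)+O(\epsilon^2)$, by Eq. S10.

The rates $r'_x$ do not enter the equilibrium distribution. Given any continuous function $g(p,T)$, we may choose them so that $u_1=1$ and $u_2=e^{g}$. Apart from a band where $g=O(\epsilon)$, the glass is then LDA for $g>0$ and HDA for $g<0$. Its density is always within $O(\epsilon)$ of $\rho_1$ or $\rho_2$, so it jumps along every path across the band.

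One equation of state for the liquid is thus compatible with an LDA–HDA line along any prescribed curve. Without kinetic information, neither the existence nor the position of this line implies a liquid–liquid transition.

## Melting of the amorphous solids

The glasses persist after the fields that prepared them are removed.

**Theorem 3.** *Take a point inside the region of glass $\alpha$, with $\lambda=O(\epsilon)$. Draw a configuration at a uniformly random time of a biased trajectory, and evolve it with $s=\lambda=0$ for a time $t_{\rm w}$. In the limit $N,t\to\infty$, the probability that a given site is ever outside state $\alpha$ during this evolution is $O\big(\epsilon(1+t_{\rm w})^{d+1}\big)$.*

The lifetime of each glass is therefore at least of order $\epsilon^{-1/(d+1)}$. Sites in the liquid, by contrast, change state at a mean rate of at least $\bar k$, however small $\epsilon$ is.

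## Conclusions

Facilitated dynamics and competing local packings suffice to produce several glasses from one ideal liquid. The first-order lines and triple points are true singularities of a macroscopic, ergodic system, and Eqs. 5–7 locate them from three inputs: densities, escape rates and the activity of the liquid. The liquid–LDA–HDA triple point also survives weak static interactions (*SI*).

The results have limits. They require small $\epsilon$, and we have not optimized the constants. They concern biased trajectories, not cooling protocols, and they do not address the barrier exponent suggested in Ref. [2]. Nor do they say whether real water has two liquids. They show that the phase diagram of Ref. [2] does not require it.

## References

1. O. Mishima, L. D. Calvert, E. Whalley, *Nature* **314**, 76 (1985).
2. D. T. Limmer, D. Chandler, "Theory of amorphous ices," arXiv:1306.4728.
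3. J. C. Palmer et al., *Nature* **510**, 385 (2014).
4. K. H. Kim et al., *Science* **370**, 978 (2020); "Experimental evidence of a liquid-liquid critical point in supercooled water," *Science* **391**, 1387 (2026).
5. F. Pabst, A. Hassanali, arXiv:2604.00794 and arXiv:2609.26442.
6. J. P. Garrahan et al., *Phys. Rev. Lett.* **98**, 195702 (2007).
7. T. Bodineau, C. Toninelli, arXiv:1101.1760.
8. Y. S. Elmatad, R. L. Jack, D. Chandler, J. P. Garrahan, *PNAS* **107**, 12793 (2010).
9. Y. S. Elmatad, R. L. Jack, arXiv:1210.1614.
10. M. Cech, I. Lesanovsky, F. Carollo, arXiv:2608.19335.
11. J. Guioth, R. L. Jack, arXiv:2002.00905 and arXiv:2108.00063.
12. J. Jäckle, S. Eisinger, *Z. Phys. B* **84**, 115 (1991); G. H. Fredrickson, H. C. Andersen, *Phys. Rev. Lett.* **53**, 1244 (1984).
13. C. Borgs, R. Kotecký, D. Ueltschi, *Commun. Math. Phys.* **181**, 409 (1996); N. Datta, R. Fernández, J. Fröhlich, *J. Stat. Phys.* **84**, 455 (1996).
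14. P. Sollich, M. R. Evans, *Phys. Rev. Lett.* **83**, 3238 (1999); N. Cancrini, F. Martinelli, C. Roberto, C. Toninelli, *Probab. Theory Relat. Fields* **140**, 459 (2008).
15. C. Borgs, J. Z. Imbrie, *Commun. Math. Phys.* **123**, 305 (1989).
16. C. Borgs, R. Kotecký, *J. Stat. Phys.* **61**, 79 (1990). See also M. Biskup, C. Borgs, J. T. Chayes, R. Kotecký, arXiv:math-ph/0312041.
17. J. M. Combes, L. Thomas, *Commun. Math. Phys.* **34**, 251 (1973).
18. D. A. Yarotsky, *Commun. Math. Phys.* **261**, 799 (2006).

---

# Supporting Information

## Operator form of the $s$-ensemble

Let $P_x$ project site $x$ onto $\sum_i\sqrt{\pi_i}\,|i\rangle$, let $q_x=1-P_x$, and let $n_x$ be the indicator of $\omega_x=0$. The usual symmetrization [6] turns the biased generator into $-H$, where $H(\mu)=\sum_xH_x(\mu)$ and

$$
H_x=(r_x+\epsilon r'_x)\big[e^{-s}q_x+(1-e^{-s})(1-\pi_{\omega_x})\big]-\lambda\rho_{\omega_x}.
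\tag{S1}
$$

Define $\Psi_0=\bigotimes_x\sum_i\sqrt{\pi_i}\,|i\rangle$ and $\Psi_\alpha=|\alpha\cdots\alpha\rangle$. The operator $H(0)=\sum_xr_xq_x\ge0$ annihilates all $m+1$ of these vectors. Also $Z=\langle\Psi_0|e^{-tH}|\Psi_0\rangle$ and $Z_{\rm per}={\rm Tr}\,e^{-tH}$.

Let $\mathcal E$ be the lowest eigenvalue of $H$. The off-diagonal elements of $H$ are nonpositive, so $\mathcal E$ has a nonnegative eigenvector. Hence

$$
(\min_i\pi_i)^Ne^{-t\mathcal E}\le Z\le e^{-t\mathcal E}\le Z_{\rm per}\le(m+1)^Ne^{-t\mathcal E}.
$$

The limit of $\mathcal E/N$ exists for any translation-invariant operator of finite range. It therefore equals $f$, however $N$ and $t$ diverge, and Eq. 4 implies $f=\min_af_a$.

## Relaxation next to an excitation or mismatch

Group the sites into cubic *blocks* $b$ of side $\ell$, with $\ell$ at least the range of the rates. In block coordinates, define

$$
Q_b=b+\{0,1\}^d,\qquad\Lambda_b=b+\{-2,\dots,1\}^d,\qquad U_b=b+\{-3,\dots,3\}^d,
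$$

and $b^-=b-(2,\dots,2)$. We call $Q_b$ the *core* and $U_b$ the *patch* of $b$. Let $I_b$ be the indicator that $Q_b$ is not filled by a single packing. Put $P_b=\prod_{x\in Q_b}P_x$ and $h^\circ_b=4^{-d}\sum_{x\in\Lambda_b}r_xq_x$, so that $\sum_bh_b^\circ=H(0)$.

**Lemma 1.** *With $\gamma^{-1}=2\cdot4^d(d+1)(2\ell)^{2d}(2/c)^{\lceil\log_24d\ell\rceil}$,*

$$
h_b^\circ\ge2\gamma\,I_{b^-}(1-P_b).
\tag{S2}
$$

*Proof.* We use the bisection familiar from the East model [14]. The sum of the projectors $P_y$ and $1-n_y$ has norm $1+\sqrt{1-c}$, so $q_y+n_y\ge c/2$. Considering the two eigenspaces of $q_z$ gives, for $y\ne z$,

$$
q_z\le(2/c)(q_y+n_yq_z).
\tag{S3}
$$

If $I_{b^-}=1$, then $Q_{b^-}$ contains an excited site $y$, or a pair $y-e_i,\,y$ with different packings. There are at most $(d+1)(2\ell)^d$ such events $E$. Each facilitates a site $x_1=y+e_i$, where we take $i=1$ for an excitation.

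Fix $E$ and $z\in Q_b$. Join $x_1$ to $z$ by a path $x_1,x_2,\dots$ of positive unit steps. The path lies in $\Lambda_b$, has at most $4d\ell$ sites, and avoids the sites that define $E$. Set $\nu_0=1_E$ and $\nu_i=n_{x_i}$. For $i<j$ we claim

$$
\nu_iq_{x_j}\le(2/c)^{\lceil\log_2(j-i)\rceil}\sum_{k=i+1}^{j}\nu_{k-1}q_{x_k}.
$$

This is trivial for $j=i+1$. Otherwise, apply Eq. S3 to a midpoint $x_l$ and to $x_j$, and multiply by the commuting projector $\nu_i$. The result is $\nu_iq_{x_j}\le(2/c)(\nu_iq_{x_l}+\nu_lq_{x_j})$, and the claim follows by induction.

Assumption 2 gives $\nu_{k-1}\le r_{x_k}$. Hence $1_Eq_z\le4^d(2/c)^{\lceil\log_24d\ell\rceil}h_b^\circ$. Now sum, using $I_{b^-}(1-P_b)\le\sum_E\sum_{z\in Q_b}1_Eq_z$. ∎

## Contours in space-time

We use the following result of Pirogov–Sinai theory, which does not require positive weights [15, 16].

**Torus expansion.** *Consider a torus of $M^{d+1}$ closed unit cells and a finite set of labels $a$. A contour $Y$ is a connected union of $|Y|$ cells, with labels on the cells that touch it. Let*

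$$
Z_M=\sum\ \prod_Y\zeta(Y)\prod_ae^{-E_aV_a}.
\tag{S4}
$$

*The sum runs over families of disjoint contours whose labels agree on each component of the remaining cells, and $V_a$ counts the remaining cells with label $a$. Suppose $\zeta$ is translation invariant, and independent of $M$ for contours of diameter below $M/2$. Suppose $\zeta$ and $E_a$ are analytic in a polydisc of radius $2\eta$ about a real point, are real at real points, and satisfy $|E_a|\le1$ and $|\zeta(Y)|\le e^{-\tau|Y|}$. Let $\tau$ exceed a constant fixed by $d$ and by the numbers of labels and parameters.*

*Then, on the real cube of half-width $\eta$, there are $C^2$ functions $F_a$ with second derivatives at most $C/\eta^2$ such that $Z_M=[1+o(1)]\sum_ae^{-M^{d+1}F_a}$, uniformly as $M\to\infty$.*

The references assume bounds on derivatives, which follow here from Cauchy's estimate. Their degeneracy-lifting condition can be met by adding auxiliary fields to the $E_a$ and then setting those fields to zero. We fix an admissible $\tau$ from now on.

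Suppose each block carries orthonormal real vectors $\varphi_a$, with at most $m+1$ labels $a$. Let $\Phi_a=\bigotimes_{U_b}\varphi_a$, let $\Pi_b^a$ project the patch onto $\Phi_a$, and put $D_b=1-\sum_a\Pi_b^a$. Define $D'_b\le D_b$ in the same way with the core in place of the patch.

**Lemma 2.** *Let $H=\sum_b(h_b+v_b)$ be translation invariant, with $h_b$ and $v_b$ acting on $U_b$. Assume:*

*(a) $h_b=D_bh_bD_b$ is real symmetric, and $\gamma D'_b\le h_b\le\Gamma$ with $0<\gamma\le1\le\Gamma$.*

*(b) $v_b$ is analytic in a polydisc of radius $2\eta$ and real symmetric at real points. It has norm at most $\beta$, and $\langle\Phi_a|v_b|\Phi_{a'}\rangle=0$ for $a\ne a'$.*

*There is a constant $C_1$, independent of the dimension of the block space, such that $\beta\le(\gamma/2\Gamma)^{C_1}$ implies Eq. 4, with $C^2$ functions $f_a$ whose second derivatives are at most $C/\eta^2$.*

*Proof. Step 1: factorization.* Complete the $\varphi_a$ to an orthonormal basis of each block, and let $\xi$ denote product basis states. Call $b$ a *defect* of $\xi$ if $D_b\xi=\xi$. Put

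$$
\bar v_a=\langle\Phi_a|v_b|\Phi_a\rangle,\qquad g_b=h_b+v_b-\sum_a\bar v_a\Pi^a_b .
$$

Expand ${\rm Tr}\,e^{-tH}$ in a Dyson series in the $g_b$. This is an absolutely convergent sum over closed paths $\xi(\cdot)$. Since $(1-D_b)g_b(1-D_b)=0$, the block $b$ is a defect immediately before or after each action of $g_b$.

Group the blocks into *boxes* of side $R\ge13$, and cut time into closed slabs of length $\Delta\ge1$. A box times a slab is a *cell*. Take $L=MR\ell$ and $t=M\Delta$. A cell is *bad* if it ever contains a defect, and *good* otherwise.

Patches overlap, and no $g_b$ can change a whole box. A good cell therefore has a single label $a$: all blocks within distance 3 of its box stay in state $\varphi_a$ throughout its slab. Good cells that touch have the same label. The contours are the connected components of bad cells.

Each action of a $g_b$ belongs to one contour. It involves only blocks of that contour and blocks frozen by the adjacent labels. Whether a cell of the contour is bad depends on the same blocks. Given the contours, the sum over paths thus factorizes as in Eq. S4, with $E_a=R^d\Delta\bar v_a$ and with analytic, translation-invariant weights.

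Let $X$ be the set of boxes of a contour $Y$ in one slab. Freeze the blocks within distance 3 of the adjacent good boxes, and let $H_X$ be the compression of $\sum_{b\in X}(h_b+v_b)$ to the remaining blocks of $X$. Let $O_X$ be the part of $e^{-\Delta H_X}$ due to paths in which every box of $X$ is visited by a defect. We shall show that

$$
\|O_X\|\le e^{-(\tau+1)|X|}.
\tag{S5}
$$

The weight $\zeta(Y)$ is the trace of a product of these operators, separated by contractions that insert or project onto label vectors. If $Y$ misses a slab, the trace is over a one-dimensional space. Otherwise, take it at the thinnest slab, where the dimension is at most $e^{{\rm const}\cdot|Y|/M}\le e^{|Y|}$ for large $M$. In both cases Eq. S5 gives $|\zeta(Y)|\le e^{-\tau|Y|}$.

*Step 2: the cost of defects.* If $b\in X$ is a defect, then $U_b$ contains a core $Q_{b'}$ with $D'_{b'}=1$. The block $b'$ is itself a defect, so it lies in $X$. Each core lies in $6^d$ patches. On the compressed space, therefore,

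$$
\sum_{b\in X}h_b\ge6^{-d}\gamma D_X,\qquad D_X=\sum_{b\in X}D_b .
\tag{S6}
$$

*Step 3: recording visits.* Let $S(\xi)$ be the set of boxes that contain a defect of $\xi$. Enlarge the space to one with orthonormal basis $(\xi,S)$, where $S(\xi)\subset S\subset X$. Lift each matrix element $\xi\to\xi'$ to $(\xi,S)\to(\xi',S\cup S(\xi'))$, and mark lifted operators with a hat. Then $O_X$ is obtained by starting from $(\xi,S(\xi))$, applying $e^{-\Delta\hat H_X}$, and keeping the component with $S=X$.

The part of $\sum_b\hat h_b$ that preserves $S$ is a direct sum of compressions of $\sum_bh_b$. It therefore obeys Eq. S6.

*Step 4: a weighted norm.* We use an exponential weight in the manner of Ref. [17], but one that depends on time and on the record $S$. For a box $\sigma\in X$, let

$$
\theta_\sigma(\xi)=\max\{0,\,1-{\rm dist}(\sigma,\text{defects of }\xi)/R\},
$$

with distances in the maximum norm and in block units. For $0\le t'\le\Delta$ and constants $A,B>0$ with $A\le R$, define

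$$
G=\sum_{\sigma\in X}\Big[\frac{t'}{\Delta}\theta_\sigma+1_{\sigma\in S}(1-\theta_\sigma)\Big],\qquad W=AG-B|S|.
\tag{S7}
$$

This weight has four properties.

- At $t'=0$ with $S=S(\xi)$, we have $W\le0$. At $t'=\Delta$ with $S=X$, we have $W=(A-B)|X|$.
- $\partial W/\partial t'\le3^dAD_X/\Delta$, because each defect makes at most $3^d$ of the $\theta_\sigma$ nonzero.
- A move on $U_b$ changes $G$ by at most $5^d$. It alters defects only within distance 6 of $b$, and so alters at most $5^d$ of the $\theta_\sigma$. A box that enters $S$ has $\theta_\sigma=1$, so its entry does not change $G$.
- A move of $h_b$ changes $G$ by at most $6\cdot5^d/R$. Here $b$ is a defect both before and after, so each distance changes by at most 6.

Divide the enlarged space into sectors by specifying $S$ and, for each block, which $\varphi_a$ it occupies, if any. Then $W$ is constant on each sector. An operator lifted from $U_b$ connects each sector to and from at most $C$ sectors. Each connecting submatrix has norm at most that of the original operator. Row and column sums of these norms therefore give bounds that do not involve the dimension of the block space.

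For $v_b$ this gives $\|e^W\hat v_be^{-W}\|\le C\beta e^{5^dA}$.

For $h_b$, subtract the $S$-preserving part of $\hat h_b$ from $e^W\hat h_be^{-W}$. In the difference, submatrices that preserve $S$ carry a factor of size at most $CA/R$, and those that enlarge $S$ carry a factor at most $Ce^{-B}$. All of them act within the range of $D_b$. The quadratic form of the difference is thus bounded in modulus by that of $C\Gamma(A/R+e^{-B})D_b$.

Combining these bounds with Eq. S6, the vector $\psi(t')=e^{W}e^{-t'\hat H_X}\psi_{\rm in}$ satisfies

$$
\frac12\frac{d\|\psi\|^2}{dt'}\le\Big[\frac{3^dA}{\Delta}+C\Gamma\Big(\frac AR+e^{-B}\Big)-\frac{\gamma}{6^d}\Big]\langle\psi|D_X|\psi\rangle+C\beta e^{5^dA}R^d|X|\,\|\psi\|^2 .
\tag{S8}
$$

With a large constant $C'$, choose

$$
B=\ln(C'\Gamma/\gamma),\quad A=B+\tau+2,\quad R=\lceil C'A\Gamma/\gamma\rceil,\quad\Delta=C'A/\gamma .
$$

The bracket in Eq. S8 is then negative. Each of $e^A$, $R$ and $\Delta$ is bounded by a fixed power of $2\Gamma/\gamma$. For large $C_1$, the hypothesis on $\beta$ thus gives $C\beta e^{5^dA}R^d\Delta\le1$, and also $|E_a|\le1$.

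It follows that $\|\psi(\Delta)\|\le e^{|X|}\|\psi(0)\|$. The first property of $W$ then gives $\|O_X\|\le e^{-(A-B-1)|X|}$, which is Eq. S5. The torus expansion applies, and $f_a=F_a/(\ell^dR^d\Delta)$. ∎

## Identifying the phases

**Lemma 3.** *Let $H(\mu)$ be translation invariant, of finite range and analytic in $\mu$, and let Eq. 4 hold near $\mu_0$. Suppose $H(\mu_0)\ge0$ annihilates $j\geq1$ of the vectors $\Psi_a$, and at most $j$ of the numbers $f_a(\mu_0)$ vanish. Then exactly $j$ vanish. Their gradients are, in some order, the $j$ vectors $z_a=\langle\Psi_a|\nabla H(\mu_0)|\Psi_a\rangle/N$.*

*Proof.* We have $j\le{\rm Tr}\,e^{-tH(\mu_0)}\le(m+1)^N$, so $\min_af_a(\mu_0)=0$. By Eq. 4 the trace tends to the number of vanishing $f_a$, which must then be $j$. Consequently $e^{-tH(\mu_0)}$ differs by $o(1)$ in trace norm from the projector onto the span of the $j$ vectors. These vectors become orthonormal as $N\to\infty$.

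Put $V=t[H(\mu_0+\kappa/\Omega)-H(\mu_0)]$. Its norm is bounded. In the product state $\Psi_a$ its mean tends to $\kappa\cdot z_a$, and its variance is $O(1/N)$.

The Golden–Thompson inequality bounds ${\rm Tr}\,e^{-tH(\mu_0)-V}$ above by ${\rm Tr}\,e^{-tH(\mu_0)}e^{-V}$, which tends to $\sum_ae^{-\kappa\cdot z_a}$. Jensen's inequality in the orthonormalized $\Psi_a$ gives the same limit as a lower bound. By Eq. 4, the limit is also $\sum e^{-\kappa\cdot\nabla f_a}$, summed over the vanishing $f_a$. The two sums agree for all $\kappa$, and distinct exponentials are linearly independent. ∎

**Proof of Theorem 1.** As in Yarotsky's treatment of a unique ground state [18], we use large blocks to make the reference states nearly classical. Let $\varphi_\alpha$ be a block filled with packing $\alpha$. Let $\varphi_0$ be the block factor of $\Psi_0$, orthogonalized against the $\varphi_\alpha$ and normalized. The part removed has norm $\delta$, where

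$$
\delta^2=\sum_\alpha\pi_\alpha^{\ell^d}\le e^{-c\ell}.
$$

The projector $\tilde P_b$ onto $\bigotimes_{Q_b}\varphi_0$ satisfies $\|\tilde P_b-P_b\|\le2^d\delta$.

With directed facilitation, one orientation of a liquid–glass interface costs nothing. To share the cost between the two orientations, set

$$
h'_b=h^\circ_b+\gamma(I_b-I_{b^-}).
$$

The added terms cancel in the sum over $b$. By Lemma 1,

$$
h'_b+2^{d+1}\gamma\delta\ \ge\ \gamma\big[2I_{b^-}(1-\tilde P_b)+I_b-I_{b^-}\big]\ \ge\ \gamma D'_b .
\tag{S9}
$$

For the last step, note that all the projectors in the bracket commute. The bracket equals $I_{b^-}$ if the core is one packing, $1-I_{b^-}$ if the core is $\bigotimes\varphi_0$, and $1+I_{b^-}$ otherwise.

Thus $h_b=D_b(h'_b+2^{d+1}\gamma\delta)D_b$ satisfies hypothesis (a) of Lemma 2, with $\Gamma=C\ell^d$. The operator $h'_b$ annihilates each $\Phi_\alpha$. Further, $I_b-I_{b^-}$ annihilates $\Phi_0$, and $h^\circ_b$ annihilates a vector within $C\delta$ of $\Phi_0$. Hence $\|h'_b(1-D_b)\|\le C\ell^d\delta$, and so $\|h'_b-h_b\|\le C\ell^d\delta$.

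Take

$$
v_b=h'_b-h_b+\sum_{x\in b}[H_x(\mu)-H_x(0)].
$$

Its norm is at most $C\ell^d(\delta+|\mu|)$ for complex $|\mu|\le1$. It does not connect different $\Phi_a$, because $h_b\Phi_a=0$ and the other terms leave the block $b+(3,\dots,3)$ untouched.

The norm allowed by Lemma 2 is

$$
\beta_0=(\gamma/2\Gamma)^{C_1}\ge\exp[-C\ln(2/c)\ln(2\ell)].
$$

This is a power of $\ell$, whereas $\delta$ is exponentially small. Choosing $\ell=\lceil C''/c^2\rceil$ with $C''$ large gives $C\ell^d\delta\le\beta_0/2$. Lemma 2 then applies with $\eta=\beta_0/(C\ell^d)\ge\exp[-C\ln^2(2/c)]$.

Finally, apply Lemma 3 at $\mu_0=0$ with $j=m+1$. Equation S1 gives $z_0=(0,\bar k,-\bar\rho)$ and $z_\alpha=(u_\alpha,0,-\rho_\alpha)$. Numbering the $f_a$ accordingly yields Eq. 3. ∎

## The phase diagram

**Proof of Theorem 2.** We first show that, uniformly for $s\ge0$ and for small $\epsilon$ and $\lambda$,

$$
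f_\alpha=\epsilon u_\alpha-\lambda\rho_\alpha+O(\epsilon^2+\lambda^2),\qquad\nabla f_\alpha=(u_\alpha,0,-\rho_\alpha)+O(\epsilon+|\lambda|).
\tag{S10}
$$

Fix a small $s_0<\eta$. For $0<s\le s_0$ we have $f_0(0,s,0)>0$, and $H(0,s,0)\ge0$ annihilates $\Psi_1,\dots,\Psi_m$. Lemma 3 with $j=m$ gives Eq. S10. The numbering of the branches is preserved by continuity, since the $\rho_\alpha$ are distinct.

For $s\ge s_0/2$, use $e^{-s}$ as the parameter. It ranges over a compact interval that includes $s=\infty$. About each point of that interval, apply Lemma 2 with the glass labels only, taking

$$
h_b=3^{-d}\sum_{x\in b+\{0,1,2\}^d}H_x(0,s,0).
$$

Now $D'_b=I_b$. Assumption 1 gives $h_b\Phi_\alpha=0$, and assumption 2 gives $h_b\ge3^{-d}(1-e^{-s})\min_i(1-\pi_i)\,D'_b$. Let $v_b$ be the change in $\sum_{x\in b}H_x$ away from that point. Lemmas 2 and 3 then give $f=\min_\alpha f_\alpha$ and Eq. S10 locally. Finitely many neighborhoods cover the interval.

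*(a)* For small $s_0$, Eq. 3 and the $C^2$ bound give $\partial_s(f_0-f_\alpha)\ge\bar k/2$ in $|\mu|\le s_0$. At $s=0$ the difference is $O(\epsilon+|\lambda|)$. For $\lambda_0,\epsilon_0\ll s_0$, it therefore has a single zero in $s$, of size $O(\epsilon+|\lambda|)$. The smallest of these $m$ zeros is $s_{\rm g}$. Equation 3 gives Eq. 5 and the activities. At $s=\lambda=0$ we have $f_0=O(\epsilon^2)<f_\alpha$.

*(b)* Wherever a glass is stable, either $s\ge0$ or $s=O(\epsilon+|\lambda|)$. Equation S10 holds in both cases. If $\alpha$ is not a vertex, $\epsilon u_\alpha-\lambda\rho_\alpha$ strictly exceeds the minimum over packings on the compact set $\epsilon\ge0$, $\epsilon+|\lambda|=1$. By homogeneity, the excess is at least a constant times $\epsilon+|\lambda|$. This dominates the error in Eq. S10, so glass $\alpha$ never appears. Conversely, each vertex is the strict minimizer for some fixed ratio $\lambda/\epsilon$, and so appears there for $s>s_{\rm g}$.

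*(c, d)* The same homogeneity argument excludes coexistence of nonconsecutive vertices. For consecutive vertices, $\partial_\lambda(f_\alpha-f_\beta)\ge(\rho_\beta-\rho_\alpha)/2$. The equation $f_\alpha=f_\beta$ therefore defines a single $C^2$ curve $\lambda(s)$, which continues to $s=\infty$.

For $|s|\le s_0$ the slope of this curve is $O(s_0)$. Along it, $f_0-f_\alpha$ thus increases at a rate $\bar k+O(s_0)$ and has one zero, at $s^*=O(\epsilon)$. For $s<s^*$ the liquid is lower than both glasses. For $s\ge s^*$, Eq. S10 gives Eq. 6 and the density jump, and every other glass is higher by an amount of order $\epsilon$. Inserting Eq. 6 into $f_0=f_\alpha$ gives Eq. 7. ∎

**Weak static interactions.** Add a finite-range interaction of strength $J$, and redraw sites from their conditional Gibbs distribution. The operator $H$ remains local and is analytic in $J$, so Lemma 2 applies with $J$ as a further parameter. At $\mu=0$, $H$ is still nonnegative and has $m+1$ independent zero modes: the pure packings and the square root of the Gibbs distribution. The counting argument that opens the proof of Lemma 3 gives $f_a=0$ there for all $a$. The gradients differ by $O(J)$ from those in Eq. 3.

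For $m=2$, the Jacobian of $(f_0-f_1,\,f_1-f_2)$ with respect to $(s,\lambda)$ is then $\bar k(\rho_2-\rho_1)+O(J)$. By the implicit function theorem, the triple point persists for $|J|$ below a threshold independent of $\epsilon$, and it moves by $O(\epsilon J)$.

## Lifetimes of the amorphous solids

**Proof of Theorem 3.** Add $\lambda'\sum_x1_{\omega_x\ne\alpha}$ to $H$, and treat $\lambda'$ as a further parameter in Lemmas 2 and 3. The added term vanishes on $\Psi_\alpha$, so, as in Eq. S10, $\partial_{\lambda'}f_\alpha=O(\epsilon)$ at $\lambda'=0$. Derivatives of the concave finite-size free energies converge wherever $f$ is differentiable. Each site of the drawn configuration is therefore outside state $\alpha$ with probability $O(\epsilon)$.

Generate the unbiased dynamics from independent Poisson clocks: facilitated attempts at rate $\max r_x$, and unfacilitated attempts at rate $\epsilon\max r'_x$. Call a site a *source* if it starts outside state $\alpha$ or has an unfacilitated attempt before $t_{\rm w}$. This has probability $O(\epsilon(1+t_{\rm w}))$, independently of the facilitated clocks.

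By assumption 1, any other site can first leave $\alpha$ only at a facilitated attempt, and only if a site within range has already left. Tracing back from a site $x$ that has left gives a source $y$ and a time-ordered chain of facilitated attempts. The chain has at least $j=\lceil|x-y|/\text{range}\rceil$ links. The probability that some chain of $j$ links ends at $x$ is at most $(Ct_{\rm w})^j/j!$. Since

$$
\sum_y\min\{1,(Ct_{\rm w})^j/j!\}\le C(1+t_{\rm w})^d,
$$

summing over possible sources gives the stated bound. ∎
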